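\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\eps}{\varepsilon}

\newtheorem{assumption}{Assumption}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Regularity in the localized phase of the pinning model]
{A short proof of regularity\\ in the localized phase of the pinning model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giacomin and Zamparo proved that, in the localized phase of the pinning
model with i.i.d.\ charges, the free energy is strictly convex and of
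class Gevrey-3, and that all the derivatives of the finite-volume free
energy converge almost surely. We give a short proof of this theorem. The
logarithm of the partition function is a telescoping sum over intervals.
A deterministic contraction argument bounds the term of each interval by
a negative power of a partition function, and the maximum principle
carries the bound over to all derivatives. No concentration inequality,
replica estimate, or expansion of joint cumulants is needed. The proof
gives the class Gevrey-2 and only requires integrable charges. As an
application we recover the concentration bounds and the Central Limit
Theorems (CLTs) for the contact number and for its thermal mean.
\end{abstract}

\maketitle

\section{The pinning model in its localized phase}

\subsection{The model}

Write $\N:=\{1,2,\ldots\}$ and $\N_0:=\N\cup\{0\}$. Under a law $\sP$,
let $S\subseteq\N_0$ be a renewal set that starts at $0$ and has a
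possibly defective inter-arrival law $p$. Put
$X_a:=\mathbf 1_{\{a\in S\}}$, and call $L_n:=\sum_{a=1}^nX_a$ the
\emph{contact number}. For $h\in\R$ and real \emph{charges}
$\omega=\{\omega_a\}_{a\in\N_0}$, the \emph{pinning model} of length $n$
is the probability measure
\[
 \frac{\mathrm d\sP_{n,h,\omega}}{\mathrm d\sP}
 :=\frac{1}{Z_{n,h}(\omega)}\,\ee^{\sum_{a=1}^n(h+\omega_a)X_a}X_n\,.
\]
Its expectation, variance, and covariance are denoted by
$\sE_{n,h,\omega}$, $\var_{n,h,\omega}$, and $\cov_{n,h,\omega}$. The
cumulant of order $r$ of $L_n$ under this measure is
$\partial_h^r\log Z_{n,h}(\omega)$. Background on the model can be found
in \cite{G}. Two hypotheses are in force throughout.

\begin{assumption}\label{ass:p}
For all $t\in\N$ we have $p(t)=\ell(t)/t^{\alpha+1}>0$, where
$\alpha\ge0$ and $\ell$ varies slowly at infinity.
\end{assumption}

\begin{assumption}\label{ass:omega}
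Under a law $\PP$, with expectation $\EE$, the charges are i.i.d.\ and
$\EE|\omega_0|<+\infty$.
\end{assumption}

Since $\log Z_{n,h}$ is superadditive, the \emph{free energy}
\begin{equation}\label{eq:f}
 f(h):=\lim_{n\uparrow\infty}\frac1n\EE[\log Z_{n,h}]
 =\lim_{n\uparrow\infty}\frac1n\log Z_{n,h}(\omega)
\end{equation}
exists, the second limit holding for $\PP$-a.e.\ $\omega$ (Kingman's
theorem, see \cite[Theorem 4.6]{G}). A single null set serves for all
$h$, because $n^{-1}\log Z_{n,h}$ is $1$-Lipschitz in $h$. The function
$f$ is convex and non-decreasing. From
$p(n)\ee^{h+\omega_n}\le Z_{n,h}\le\ee^{\sum_{a=1}^n(h+\omega_a)_+}$ we
get $0\le f(h)\le\EE[(h+\omega_0)_+]$, so $f$ tends to $0$ at $-\infty$.
The \emph{localized phase} is the interval $(h_c,+\infty)$, where
$h_c:=\inf\{h:f(h)>0\}\in[-\infty,+\infty)$.

\subsection{The main results}

The purpose of this paper is a simple proof of the following theorem.

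\begin{theorem}\label{th:main}
On $(h_c,+\infty)$ the function $f$ is infinitely differentiable and
$\partial_h^2f>0$. For $\PP$-a.e.\ $\omega$, every compact
$H\subset(h_c,+\infty)$, and every $r\in\N_0$,
\[
 \lim_{n\uparrow\infty}\sup_{h\in H}
 \Big|\frac1n\partial_h^r\log Z_{n,h}(\omega)-\partial_h^rf(h)\Big|
 =\lim_{n\uparrow\infty}\sup_{h\in H}
 \Big|\frac1n\EE\big[\partial_h^r\log Z_{n,h}\big]-\partial_h^rf(h)\Big|=0\,.
\]
Furthermore, to each $h_o>h_c$ corresponds a constant $c>0$ with
\[
 \sup_{h\ge h_o}\big|\partial_h^rf(h)\big|\le c^r(r!)^2
 \qquad\text{for all }r\in\N\,.
\]
\end{theorem}

This contains \cite[Theorem 1.1]{GZ}, due to Giacomin and Zamparo. There
the charges are centered and have a finite exponential moment, and the
bound is $c^r(r!)^3$ on the sets $H$ with $\inf H>h_c$. Thus the Gevrey
index drops from $3$ to $2$, under a weaker hypothesis.

In \cite{GZ}, the correlation estimates behind this theorem also serve to
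prove two theorems on fluctuations. These survive the simplification, as
the next two statements show. Set $\rho:=\partial_hf$,
$v:=\partial_h^2f$, and $W_{n,h}(\omega):=\sE_{n,h,\omega}[L_n]$. Let
$\Phi$ be the standard normal distribution function, and write
$\overline g:=g-\EE[g]$ for a function $g$ of the charges.

\begin{theorem}\label{th:thermal}
For $\PP$-a.e.\ $\omega$, every $h_o>h_c$, and every compact
$H\subset(h_c,+\infty)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is $\kappa_\omega>0$ such that, for $h\ge h_o$, $n\in\N$, and
$u\ge0$,
\[
 \sP_{n,h,\omega}\big[|L_n-W_{n,h}(\omega)|>u\big]
 \le2\exp\{-\kappa_\omega u^2/(n+u^{3/2})\}\,;
\]
\item $\sP_{n,h,\omega}\big[L_n-W_{n,h}(\omega)\le u\sqrt{nv(h)}\,\big]
\to\Phi(u)$ uniformly in $h\in H$ and $u\in\R$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:centering}
There is a locally Lipschitz function $w$ on $(h_c,+\infty)$ such that,
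for every $h_o>h_c$ and every compact $H\subset(h_c,+\infty)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is $\kappa>0$ such that, for $h\ge h_o$, $n\in\N$, and $u\ge0$,
\[
 \PP\big[|\overline{W_{n,h}}|>u\big]\le2\exp\{-\kappa u^2/(n+u^{5/3})\}\,;
\]
\item $\EE[W_{n,h}]-\rho(h)n$ is bounded uniformly in $n\in\N$ and
$h\ge h_o$;
\item $n^{-1}\EE\big[\overline{W_{n,h}}^{\,2}\big]\to w(h)$ uniformly in
$h\in H$;
\item if $\omega_0$ is not a.s.\ constant, then $w>0$ and
$\PP\big[\overline{W_{n,h}}\le u\sqrt{nw(h)}\,\big]\to\Phi(u)$ uniformly
in $h\in H$ and $u\in\R$.
\end{enumerate}
\end{theorem}

These contain \cite[Theorems 1.2 and 1.3]{GZ}, because
$n+u^{3/2}\le2(n+u^{5/3})$.

\subsection{Comments on the proof and comparisons with \cite{GZ}}

\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Smoothness in the whole localized phase goes back to Giacomin and
Toninelli \cite{GT}. The proof in \cite{GZ} builds on that work and on
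\cite{DKP}, and runs as follows. A subexponential McDiarmid inequality
shows that the alternative free energy $\mu$ of \cite{AZ,GT} is positive.
This gives large deviation bounds for the contact number and for the
total length of the long excursions. A surgery on sublattices then shows
that two independent polymers are unlikely to avoid each other. That
event controls covariances, and an inductive expansion reduces joint
cumulants to covariances. The recent extension to correlated Gaussian
charges \cite{GLZ} also passes through $\mu$, decay of correlations, and
cumulants, and obtains the class Gevrey-3.

\item Here that chain is replaced by the identity \eqref{eq:expansion}
and three short lemmas. The main new point is Lemma~\ref{lem:real}: for
\emph{every} $h$ and \emph{every} $\omega$, the interaction between the
two ends of an interval is at most a fixed negative power of the
partition function. We therefore never need to know what a typical
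polymer looks like. Lemma~\ref{lem:derivatives}, also deterministic,
treats all derivatives at once. The only estimate on the disorder is the
Chernoff bound of Lemma~\ref{lem:moment}. Apart from \eqref{eq:f}, the
proof of Theorem~\ref{th:main} quotes only Potter's bound, the maximum
principle, Cauchy's estimate, and Birkhoff's ergodic theorem.

\item Several devices are classical. Formula \eqref{eq:expansion} is
M\"obius inversion over intervals. Lemma~\ref{lem:real} adapts the
Markov--Doeblin argument that repeated averaging shrinks the range of a
function. Lemma~\ref{lem:derivatives} uses a case of the two-constants
theorem, proved by Lindel\"of's rotation trick. Passing from a positive
growth rate to the decay of a small negative moment, as in
Lemma~\ref{lem:moment}, is standard for products of random matrices. The
closest predecessor of Lemma~\ref{lem:real} that we know is due to
Toninelli \cite{T}. For bounded charges, he shows by coupling Bessel
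processes that correlations decay almost surely at a rate at least of
order $f^{1+\epsilon}$.

\item Other ideas come from \cite{GZ}. One is to omit the charges at the
ends of an interval. Another is to dominate the derivatives by a Birkhoff
sum, so that one null set works for all $h$. Strict convexity rests on
the local move and the truncation of \cite[Lemma 4.1]{GZ}, itself
inspired by \cite[Theorem B.1]{GH}; we use a test function in place of
conditioning on the odd sites. The proof that $w>0$ follows the
Cauchy--Schwarz strategy and the one-site formula of
\cite[Lemma 5.2]{GZ}, with a different test variable. No result of these
papers is assumed.

\item We do not claim that the Gevrey index $2$ is optimal, and we do not
revisit the results of \cite{GZ} on $\mu$ and on the longest excursion.
\end{enumerate}

\subsection{Organization of the paper}

Section~\ref{sec:basic} sets up the expansion and proves the Chernoff
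bound. Section~\ref{sec:cross} contains the two deterministic estimates.
Section~\ref{sec:reg} completes the proof of Theorem~\ref{th:main}.
Section~\ref{sec:fluct}, which that proof does not use, derives
Theorems~\ref{th:thermal} and~\ref{th:centering}.

\section{Some preliminary facts}\label{sec:basic}

\subsection{An expansion over intervals}

From now on we use Assumption~\ref{ass:p} only through the existence of
$\theta\in(0,1]$ such that
\begin{equation}\label{eq:p}
 \theta\,p(s)p(t)\le p(s+t)\le p(s)/\theta\qquad\text{for all }s,t\in\N\,.
\end{equation}
Indeed, Potter's bound \cite[Theorem 1.5.6]{BGT} and the positivity of
$\ell$ provide $C\ge1$ with $\ell(t)/\ell(s)\le C\max\{t/s,s/t\}$ for all
$s,t\in\N$. Hence $p(s+t)\le Cp(s)$ always, and
$p(s+t)\ge2^{-\alpha-2}p(s)/C$ when $t\le s$. As $p\le1$, we can take
$\theta:=2^{-\alpha-2}/C$.

Put $y_a:=\ee^{h+\omega_a}$. For integers $0\le a<b$ let
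\[
 z_{a,b}:=\sum_{l\in\N}\ \sum_{a=s_0<\cdots<s_l=b}\
 \prod_{i=1}^lp(s_i-s_{i-1})\prod_{i=1}^{l-1}y_{s_i}
\]
be the partition function of $[a,b]$ with no weight at the two ends, so
that $Z_{n,h}=y_nz_{0,n}$. Set $z_{a,b}:=1$ when $b\le a$. For $0\le a<b$
define
\[
 \Delta_{a,b}:=\log\frac{z_{a,b}\,z_{a+1,b-1}}{z_{a+1,b}\,z_{a,b-1}}
 \qquad\text{and}\qquad
 \eps_{a,b}:=\max\{1,z_{a+1,b-1}\}^{-\theta/4}\,.
\]
Both are functions of $h$ and of the charges strictly between $a$ and
$b$, and $\eps_{a,b}$ is non-increasing in $h$. The sum
$\sum_{b=a+1}^n\Delta_{a,b}$ telescopes to $\log z_{a,n}-\log z_{a+1,n}$.
Summing over $a$ we obtain
\begin{equation}\label{eq:expansion}
 \log Z_{n,h}=h+\omega_n+\sum_{0\le a<b\le n}\Delta_{a,b}\,.
\end{equation}

\subsection{A negative moment of the partition function}

\begin{lemma}\label{lem:moment}
For every $h>h_c$ there are $\gamma,G>0$ such that
$\EE[\eps_{0,n}(h)]\le G\ee^{-\gamma n}$ for all $n\in\N$.
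\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Join a configuration on $[0,m]$ to one on $[m,m+n]$ and erase the contact
at $m$. This map is injective and replaces a factor $p(s)p(t)$ by
$p(s+t)$. By \eqref{eq:p}, therefore,
$z_{0,m+n}\ge\theta z_{0,m}z_{m,m+n}$. The last two factors are
independent, so for any $\lambda>0$ the numbers
$e_n:=\EE[(\theta z_{0,n})^{-\lambda}]$ satisfy $e_{m+n}\le e_me_n$. They
are finite because $z_{0,n}\ge p(n)$.

Since $f(h)>0$, we can fix $m$ such that $Y:=\log(\theta z_{0,m})$ has
positive mean. The variable $Y$ is bounded below, and
$(1-\ee^{-\lambda Y})/\lambda\uparrow Y$ as $\lambda\downarrow0$. By
monotone convergence, $e_m<1$ for some $\lambda\in(0,\theta/4]$. For this
$\lambda$ the sequence $e_n$ decays exponentially. Finally,
$\eps_{0,n}\le(\theta z_{1,n-1})^{-\lambda}$ gives
$\EE[\eps_{0,n}]\le e_{n-2}$ for $n\ge3$.
\end{proof}

\section{Cross-ratio estimates}\label{sec:cross}

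In this section $h\in\R$ and $\omega$ are arbitrary. Put
$K:=1/(\theta^2p(1))\ge1$.

\begin{lemma}\label{lem:real}
If $b-a\ge3$, then $|\Delta_{a,b}|\le K\eps_{a,b}^4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
By translation it suffices to treat $\Delta_{0,n}$ with $n\ge3$. With
$R_k:=z_{0,k}/z_{1,k}$ for $k\ge2$, we have
$\Delta_{0,n}=\log R_n-\log R_{n-1}$. We shall trap the ratios $R_k$ in
nested intervals.

Put $u_1:=1$, $u_j:=z_{1,j}y_j$ for $j\ge2$, and $U_i:=u_1+\cdots+u_i$.
Decomposing according to the last contact before $k\ge2$ gives
\[
 z_{0,k}=p(k)+p(1)y_1p(k-1)+\sum_{j=2}^{k-1}R_ju_jp(k-j)\,,
 \qquad
 z_{1,k}=\sum_{j=1}^{k-1}u_jp(k-j)\,.
\]
For $1\le i<k$, let $A_i(k)$ and $B_i(k)$ be these two right-hand sides
with the sums stopped at $j=i$, and put $Q_i(k):=A_i(k)/B_i(k)$. Let
$I_i$ be the smallest closed interval that contains $Q_i(k)$ for all
$k>i$. Note that $R_{i+1}=Q_i(i+1)\in I_i$. Moreover
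$Q_1(k)=p(1)y_1+p(k)/p(k-1)$, so \eqref{eq:p} shows that $I_1$ has length
$|I_1|\le1/\theta$ and lies in $[\theta p(1),+\infty)$.

\smallskip
\noindent\emph{The contraction.}
Let $2\le i<k$. In passing from $i-1$ to $i$ we add $u_ip(k-i)$ to the
denominator of $Q_{i-1}(k)$, and $R_i$ times as much to its numerator.
Hence
\[
 Q_i(k)-R_i=\frac{B_{i-1}(k)}{B_i(k)}\,\big(Q_{i-1}(k)-R_i\big)\,.
\]
The upper bound in \eqref{eq:p} gives
$B_{i-1}(k)\le U_{i-1}p(k-i)/\theta$. Since $1+\theta x\ge(1+x)^\theta$
for $x\ge0$, it follows that, whatever the value of $k$,
\[
 \frac{B_i(k)}{B_{i-1}(k)}\ge1+\theta\frac{u_i}{U_{i-1}}
 \ge\Big(\frac{U_i}{U_{i-1}}\Big)^{\theta}\,.
\]
Thus $I_i$ is contained in the image of $I_{i-1}$ under the homothety
with ratio $(U_{i-1}/U_i)^\theta$ and center $R_i\in I_{i-1}$. In
particular $I_i\subseteq I_{i-1}$, and the ratios telescope to give
$|I_i|\le U_i^{-\theta}/\theta$.

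\smallskip
\noindent\emph{Conclusion.}
Both $R_{n-1}$ and $R_n$ belong to $I_{n-2}\subset[\theta p(1),+\infty)$.
Therefore
\[
 |\Delta_{0,n}|\le\frac{|I_{n-2}|}{\theta p(1)}\le KU_{n-2}^{-\theta}\,.
\]
It remains to note that $U_{n-2}\ge\max\{1,z_{1,n-1}\}$, because $u_1=1$
and $p\le1$.
\end{proof}

The function $\Delta_{a,b}$ extends holomorphically to a distance of
order $1/(b-a)$ from the real axis. For this reason its derivatives
inherit the bound just proved.

\begin{lemma}\label{lem:derivatives}
For all $a\in\N_0$ and $j,r\in\N$,
\[
 \big|\partial_h^r\Delta_{a,a+j}\big|\le4K\,r!\,(9j)^r\,\eps_{a,a+j}\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:derivatives}]
Fix $h$, write $\eps:=\eps_{a,a+j}(h)$, and let $D$ be the complex disc
$|\zeta|<1/(3j)$. Let $z$ be any of the four partition functions in
$\Delta_{a,a+j}$. The ratio $z(h+\zeta)/z(h)$ is a convex combination of
$1,\ee^{\zeta},\ldots,\ee^{j\zeta}$, so
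\begin{equation}\label{eq:ratio}
 \Big|\frac{z(h+\zeta)}{z(h)}-1\Big|\le\ee^{1/3}-1<\frac12
 \qquad\text{for }\zeta\in D\,.
\end{equation}
The principal logarithm of this ratio is then holomorphic and bounded by
$1$ on $D$. Consequently
$F(\zeta):=\Delta_{a,a+j}(h+\zeta)-\Delta_{a,a+j}(h)$ extends
holomorphically to $D$, and
\[
 |F|\le4\ \text{ on }D\,,\qquad |F|\le4K\eps^4\ \text{ on }D\cap\R\,.
\]
For $j\le2$ the second bound follows from the first, as $\eps=1$. For
$j\ge3$ it follows from Lemma~\ref{lem:real}, since \eqref{eq:ratio}
gives $\eps_{a,a+j}(h+\zeta)^4\le2\eps^4$ for real $\zeta\in D$.

Now take a non-real $\zeta$ with $|\zeta|\le1/(9j)$. The closed square
with center $\zeta$ and one side on the real axis lies in $D$, because
$1+\sqrt2<3$. On this square consider the holomorphic function
\[
 \xi\mapsto\prod_{k=0}^3F\big(\zeta+\mathrm i^k(\xi-\zeta)\big)\,.
\]
When $\xi$ is on the boundary, one of the four arguments is real. The
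maximum principle, applied at $\xi=\zeta$, gives
$|F(\zeta)|^4\le4^3\cdot4K\eps^4$. Thus $|F|\le4K\eps$ on the whole disc
$|\zeta|\le1/(9j)$, and Cauchy's estimate for $F^{(r)}(0)$ is the claim.
\end{proof}

\section{Regularity of the free energy}\label{sec:reg}

We begin with the variance bound that is responsible for strict
convexity.

\begin{lemma}\label{lem:var}
If $h>h_c$, then
$\liminf_{n\uparrow\infty}n^{-1}\EE\big[\var_{n,h,\cdot}[L_n]\big]>0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Write $\langle\cdot\rangle$ for $\sE_{n,h,\omega}$. Let $0<a<n$ and
condition on all the $X_b$ with $b\le n$ and $b\ne a$. Suppose that
$X_{a-1}=1$ and that the first contact after $a$ is $a+t$. Then the odds
of $X_a=1$ against $X_a=0$ are $p(1)y_ap(t)/p(t+1)$. By \eqref{eq:p}, the
conditional probability of $X_a=1$ is at least $\pi_a$, and it equals
$\sigma_a$ when $t=1$, where
\[
 \pi_a:=\frac{\theta p(1)y_a}{1+\theta p(1)y_a}\,,\qquad
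 \sigma_a:=\frac{p(1)^2y_a}{p(2)+p(1)^2y_a}\,.
\]
Hence $Y_a:=X_{a-1}X_{a+1}(X_a-\sigma_a)$ has conditional mean zero. This
gives $\langle Y_a\rangle=0$, $\langle Y_aY_b\rangle=0$ for $|a-b|\ge2$,
and
\[
 \langle Y_aL_n\rangle=\langle Y_a^2\rangle=\langle Y_aX_a\rangle
 =(1-\sigma_a)\langle X_{a-1}X_aX_{a+1}\rangle
 \ge\xi_a\langle X_{a-1}\rangle
\]
with $\xi_a:=(1-\sigma_a)\pi_a\pi_{a+1}>0$.

Put $Y:=\sum_{a=1}^{n-1}Y_a$ and $V:=\sum_{a=1}^{n-1}\langle
Y_a^2\rangle$. Then $\cov_{n,h,\omega}[Y,L_n]=V$ and
$\langle Y^2\rangle\le3V$. By the Cauchy--Schwarz inequality, for every
$\lambda>0$,
\begin{equation}\label{eq:var}
 \var_{n,h,\omega}[L_n]\ge\frac V3\ge\frac\lambda3
 \Big(\langle L_n\rangle-1-\sum_{a=1}^{n-1}\mathbf 1_{\{\xi_a<\lambda\}}\Big)\,.
\end{equation}
Since $f(h)>0$ and $f$ vanishes at $-\infty$, there is $h'<h$ with
$\delta:=(f(h)-f(h'))/(h-h')>0$. The convexity of $\log Z_{n,h}$ gives
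$\liminf_nn^{-1}\EE[\langle L_n\rangle]\ge\delta$. To conclude, choose
$\lambda$ with $\PP[\xi_1<\lambda]<\delta$ and take expectations in
\eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $h_o>h_c$ and take $\gamma$ from Lemma~\ref{lem:moment} at $h_o$. The
variables
\[
 \Lambda_a:=\sum_{j\in\N}\ee^{\gamma j/2}\,\eps_{a,a+j}(h_o)\ge1
\]
form a stationary sequence with finite mean. Differentiate
\eqref{eq:expansion} and apply Lemma~\ref{lem:derivatives}, the
monotonicity of $\eps_{a,b}$ in $h$, and the inequality
$j^r\le r!\,(2/\gamma)^r\ee^{\gamma j/2}$. With $c_o:=1+72K/\gamma$ we
find, for all $n,r\in\N$,
\begin{equation}\label{eq:key}
 \sup_{h\ge h_o}\big|\partial_h^r\log Z_{n,h}\big|
 \le1+4K\Big(\frac{18}{\gamma}\Big)^{r}(r!)^2\sum_{a=0}^{n-1}\Lambda_a
 \le c_o^r(r!)^2\sum_{a=0}^{n-1}\Lambda_a\,.
\end{equation}
In particular, we may differentiate $\EE[\log Z_{n,h}]$ under the
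expectation. By Birkhoff's theorem,
$\sup_nn^{-1}\sum_{a<n}\Lambda_a$ is almost surely finite. Let
$\Omega_o$ be a set of full probability on which this holds for a
sequence of values $h_o\downarrow h_c$, and on which \eqref{eq:f} holds
for all $h$.

\smallskip
\noindent\emph{Passage to the limit.}
Let $g_n(h)$ be either $n^{-1}\EE[\log Z_{n,h}]$ or
$n^{-1}\log Z_{n,h}(\omega)$ with $\omega\in\Omega_o$. In both cases
$g_n\to f$ locally uniformly, the functions $g_n$ being $1$-Lipschitz. By
\eqref{eq:key}, for each $h_o>h_c$ there is $c>0$, which depends on
$\omega$ in the second case, such that
\begin{equation}\label{eq:gn}
 \sup_{h\ge h_o}|g_n^{(r)}(h)|\le c^r(r!)^2\qquad\text{for all }n,r\in\N\,.
\end{equation}
For smooth $g$ and $t>0$, Taylor's formula gives
$|g'(h)|\le|g(h+t)-g(h)|/t+t\sup_{[h,h+t]}|g''|$. Apply this to
$g=g_n^{(r)}-g_m^{(r)}$, let $m,n\uparrow\infty$, and then let
$t\downarrow0$. By induction on $r$, every sequence
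$\{g_n^{(r)}\}_{n\in\N}$ is uniformly Cauchy on the compact subsets of
$(h_c,+\infty)$. Hence $f$ is infinitely differentiable there, and
$g_n^{(r)}\to\partial_h^rf$ uniformly on compact sets. The bound
\eqref{eq:gn} passes to the limit. Finally,
$\partial_h^2f(h)=\lim_nn^{-1}\EE[\var_{n,h,\cdot}[L_n]]$ is positive by
Lemma~\ref{lem:var}.
\end{proof}

\section{Concentration bounds and CLTs}\label{sec:fluct}

Both concentration bounds come from moments. Let $k\in\{2,3\}$ and
suppose that a random variable $X$ satisfies
\begin{equation}\label{eq:moments}
 \|X\|_q\le C\big(\sqrt{qn}+q^k\big)
\end{equation}
for all even $q\ge2$. After enlarging $C$, the same holds for all real
$q\ge2$. Given $u\ge0$, put
$q:=\min\{u^2/(4\ee^2C^2n),(u/(2\ee C))^{1/k}\}$. The probability of
$|X|>u$ is at most $2\ee^{-q/3}$, by Markov's inequality if $q\ge2$ and
trivially otherwise. It is therefore at most
$2\exp\{-\kappa u^2/(n+u^{2-1/k})\}$, where $\kappa>0$ depends only on
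$C$.

\subsection{The contact number}

\begin{proof}[Proof of Theorem~\ref{th:thermal}]
Fix $\omega\in\Omega_o$ and $h_o>h_c$. For $h\ge h_o$ and $r\ge2$, the
cumulants $k_r$ of $X:=L_n-W_{n,h}(\omega)$ satisfy
$|k_r|\le nc^r(r!)^2$ by \eqref{eq:gn}. For even $q$, the number
$\sE_{n,h,\omega}[X^q]/q!$ is the coefficient of $t^q$ in
$\exp\{\sum_{r=2}^qk_rt^r/r!\}$. Since $r!\le2q^{r-2}$ for $2\le r\le q$,
we get for $0<t\le1/(2cq)$
\[
 \sE_{n,h,\omega}[X^q]\le\frac{q!}{t^q}
 \exp\Big\{n\sum_{r=2}^qr!\,(ct)^r\Big\}
 \le\Big(\frac qt\Big)^{q}\ee^{4nc^2t^2}\,.
\]
The choice $t:=\min\{1/(2cq),\sqrt{q/n}\}$ yields \eqref{eq:moments} with
$k=2$. This proves part (i).

For part (ii), let $h=h_n$ be any sequence in $H$, and note that
$\min_Hv>0$. The centered variable $X/\sqrt{nv(h_n)}$ has variance
tending to $1$ by Theorem~\ref{th:main}, and its cumulant of order
$r\ge3$ is $O(n^{1-r/2})$. By the method of moments its distribution
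function converges to $\Phi$, and the convergence is uniform because
$\Phi$ is continuous.
\end{proof}

\subsection{The centering variable}

We quote two classical results.
\begin{itemize}[leftmargin=*]
\item Let $\Sigma_n$ be the partial sums of a bounded, centered,
stationary, $m$-dependent sequence. Then $\EE[\Sigma_n^2]/n$ has a limit
$s\ge0$, and $\Sigma_n/\sqrt n$ converges in law to $N(0,s)$ \cite{HR}.
\item Rosenthal's inequality, in the form of \cite[Theorem 4.1]{P}: there
is a universal $C$ such that, for independent centered $\xi_i$ and
$q\ge2$,
\[
 \Big\|\sum_i\xi_i\Big\|_q\le C\sqrt q\,\Big(\sum_i\|\xi_i\|_2^2\Big)^{1/2}
 +Cq\,\Big(\sum_i\|\xi_i\|_q^q\Big)^{1/q}\,.
\]
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:centering}]
Fix $h_o>h_c$ and take $\gamma$ from Lemma~\ref{lem:moment} at $h_o$.
Below $h\ge h_o$, norms refer to $\PP$, and the constants $C$ depend only
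on $h_o$ and on the model. Put $D_{a,b}:=\partial_h\Delta_{a,b}$. From
\eqref{eq:expansion}, Lemmas~\ref{lem:moment} and~\ref{lem:derivatives},
and $\eps_{a,b}\le1$ we have
\begin{equation}\label{eq:W}
 W_{n,h}=1+\sum_{0\le a<b\le n}D_{a,b}\,,\qquad
 \|D_{a,a+j}\|_2+\|\partial_hD_{a,a+j}\|_2\le C\ee^{-\gamma j/4}\,.
\end{equation}
Suppose that each $g_{a,b}$ is a function of the charges strictly between
$a$ and $b$. For fixed $j$, the variable $g_{a,a+j}$ is independent of
$g_{a',a'+j}$ whenever $|a-a'|\ge j$. Hence
\begin{equation}\label{eq:L2}
 \Big\|\sum_{0\le a<b\le n}\overline{g_{a,b}}\,\Big\|_2
 \le\sum_{j\in\N}\sqrt{2jn}\,\sup_a\|g_{a,a+j}\|_2\,.
\end{equation}

\smallskip
\noindent\emph{The mean.}
We have $\EE[W_{n,h}]=1+\sum_j(n-j+1)_+\EE[D_{0,j}]$. This differs from
$n\sum_j\EE[D_{0,j}]$ by at most $1+\sum_jj\|D_{0,j}\|_2\le C$. By
Theorem~\ref{th:main}, $\sum_j\EE[D_{0,j}]$ must equal $\rho(h)$, and
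part (ii) follows.

\smallskip
\noindent\emph{The variance and the CLT.}
For $m\in\N$, the sequence
$\{\sum_{j\le m}\overline{D_{a,a+j}}\}_{a\in\N_0}$ is bounded,
stationary, and $m$-dependent. By \eqref{eq:W} and \eqref{eq:L2}, the sum
of its first $n$ terms differs from $\overline{W_{n,h}}$ by boundary
terms that are bounded uniformly in $n$, plus a variable of $L^2$ norm at
most $C\ee^{-\gamma m/8}\sqrt n$. Apply \cite{HR} and let
$m\uparrow\infty$. We find that $\|\overline{W_{n,h}}\|_2^2/n$ has a
limit $w(h)$, and that $\overline{W_{n,h}}/\sqrt n$ converges in law to
$N(0,w(h))$.

Again by \eqref{eq:W} and \eqref{eq:L2}, the maps
$h\mapsto\overline{W_{n,h}}/\sqrt n$ from $[h_o,+\infty)$ to $L^2$ are
bounded and Lipschitz, uniformly in $n$. So $w$ is Lipschitz on
$[h_o,+\infty)$, and part (iii) holds. Moreover,
$\overline{W_{n,h_n}}/\sqrt n$ converges in law to $N(0,w(h))$ whenever
$h_n\to h$. By compactness, part (iv) is reduced to showing that $w>0$.

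\smallskip
\noindent\emph{Positivity of $w$.}
Let $\EE_i$ denote integration over $\omega_i$ alone, which is an
orthogonal projection in $L^2$, and put
$\mathcal N:=\sum_{i=1}^n(1-\EE_i)$. The variable $\mathcal ND_{a,b}$ is
centered, depends only on the charges strictly between $a$ and $b$, and
has norm at most $(b-a)\|D_{a,b}\|_2$. By \eqref{eq:L2} we have
$\|\mathcal NW_{n,h}\|_2\le C\sqrt n$, and so
\begin{equation}\label{eq:N}
 \sum_{i=1}^n\|(1-\EE_i)W_{n,h}\|_2^2
 =\EE\big[\,\overline{W_{n,h}}\ \mathcal NW_{n,h}\big]
 \le C\sqrt n\,\|\overline{W_{n,h}}\|_2\,.
\end{equation}
Adding $t$ to $\omega_i$ multiplies the Gibbs weight by
$1+(\ee^t-1)X_i$. It therefore changes $W_{n,h}(\omega)$ by an amount of
modulus
\[
 \frac{|\ee^t-1|\,|\cov_{n,h,\omega}[X_i,L_n]|}
      {1+(\ee^t-1)\sE_{n,h,\omega}[X_i]}
 \ge(1-\ee^{-|t|})\,\big|\cov_{n,h,\omega}[X_i,L_n]\big|\,.
\]
The $i$-th term on the left of \eqref{eq:N} is half the mean square
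change of $W_{n,h}$ when $\omega_i$ is resampled. It is thus at least
$\chi\,\EE[\cov_{n,h,\cdot}[X_i,L_n]^2]$, where
\[
 \chi:=\tfrac12\inf_{x\in\R}\EE\big[(1-\ee^{-|\omega_0-x|})^2\big]\,.
\]
If $\omega_0$ is not a.s.\ constant, then $\chi>0$: the expectation is
positive, continuous in $x$, and tends to $1$ at infinity. The $n$
covariances add up to $\var_{n,h,\cdot}[L_n]$. By the Cauchy--Schwarz
inequality, the left side of \eqref{eq:N} is then at least
$\chi\,(\EE[\var_{n,h,\cdot}[L_n]])^2/n$. Dividing by $n$ and passing to
the limit, we get $C\sqrt{w(h)}\ge\chi\,v(h)^2>0$.

\smallskip
\noindent\emph{The concentration bound.}
For $J\in\{1,2,4,8,\ldots\}$ and $0\le a<n$, let $V_{a,J}$ be the sum of
$D_{a,a+j}$ over the $j\in[J,2J)$ with $a+j\le n$. Unless it is empty,
this sum telescopes to four terms $\pm\partial_h\log z$, each of modulus
at most $2J$. So $|V_{a,J}|\le8J$, while
$\|V_{a,J}\|_2\le C\ee^{-\gamma J/4}$ by \eqref{eq:W}. Together these
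give $\|\overline{V_{a,J}}\|_q\le CJ\ee^{-\gamma J/(2q)}$ for $q\ge2$.
The $V_{a,J}$ are independent when $a$ runs over a residue class modulo
$2J$. We apply Rosenthal's inequality in each class and sum over the
dyadic values of $J$:
\[
 \|\overline{W_{n,h}}\|_q
 \le C\sum_JJ^2\Big(\sqrt{qn}\,\ee^{-\gamma J/4}
   +q\,n^{1/q}\,\ee^{-\gamma J/(2q)}\Big)
 \le C\big(\sqrt{qn}+q^3n^{1/q}\big)\,.
\]
Finally,
$q^3n^{1/q}=q^{6/q}(q^3)^{1-2/q}(\sqrt n)^{2/q}\le10\,(q^3+\sqrt n)$.
Hence \eqref{eq:moments} holds with $k=3$, which proves part (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} S.~Albeverio and X.~Y.~Zhou, Free energy and some sample path
properties of a random walk with random potential, J.\ Stat.\ Phys.\
\textbf{83} (1996), 573--622.

\bibitem{BGT} N.~H.~Bingham, C.~M.~Goldie, and J.~L.~Teugels,
\emph{Regular Variation} (Cambridge University Press, Cambridge, 1989).

\bibitem{DKP} H.~von Dreifus, A.~Klein, and J.~F.~Perez, Taming Griffiths'
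singularities: infinite differentiability of quenched correlation
functions, Comm.\ Math.\ Phys.\ \textbf{170} (1995), 21--39.

\bibitem{G} G.~Giacomin, \emph{Random Polymer Models} (Imperial College
Press, London, 2007).

\bibitem{GH} G.~Giacomin and B.~Havret, Localization, big-jump regime and
the effect of disorder for a class of generalized pinning models,
J.\ Stat.\ Phys.\ \textbf{181} (2020), 2015--2049.

\bibitem{GLZ} G.~Giacomin, A.~Legrand, and M.~Zamparo, The localized phase
of pinning models with correlated Gaussian disorder, arXiv:2604.01137
(2026).

\bibitem{GT} G.~Giacomin and F.~L.~Toninelli, The localized phase of
disordered copolymers with adsorption, ALEA Lat.\ Am.\ J.\ Probab.\ Math.\
Stat.\ \textbf{1} (2006), 149--180.

\bibitem{GZ} G.~Giacomin and M.~Zamparo, Concentration and fluctuation
phenomena in the localized phase of the pinning model, arXiv:2405.16991
(2024).

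\bibitem{HR} W.~Hoeffding and H.~Robbins, The central limit theorem for
dependent random variables, Duke Math.\ J.\ \textbf{15} (1948), 773--780.

\bibitem{P} I.~Pinelis, Optimum bounds for the distributions of
martingales in Banach spaces, Ann.\ Probab.\ \textbf{22} (1994),
1679--1706.

\bibitem{T} F.~L.~Toninelli, Correlation lengths for random polymer models
and for some renewal sequences, Electron.\ J.\ Probab.\ \textbf{12}
(2007), 613--636.

\end{thebibliography}

\end{document}
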